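\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that maximum clique is polynomial in $B_2$-EPG graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $B_2$-EPG graph is the edge-intersection graph of a family of grid paths with at most two bends each. Bousquet and Heinrich proved in 2017 that a maximum clique of such a graph can be found in polynomial time when the paths are given. We give a short proof of their theorem. We add an edge between any two paths that use the same pair of parallel grid lines, and show by a counting argument that the new graph has polynomially many maximal cliques. Inside each of them, the original graph is a join of $2$-track interval graphs, for which the problem is easy.

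As a by-product, we show that a maximum clique can also be found in polynomial time when the paths are not given.
\end{abstract}

\section{Introduction}

An \emph{EPG representation} of a graph assigns to each vertex a path of the square grid, so that two vertices are adjacent exactly when their paths have a grid edge in common. The graph is \emph{$B_k$-EPG} if this can be done with at most $k$ bends per path. These classes are due to Golumbic, Lipshteyn and Stern~\cite{GLS}, and the first of them, $B_0$-EPG, is the class of interval graphs. Pergel and Rz\k{a}\.zewski~\cite{PR} proved that recognizing $B_2$-EPG graphs is NP-complete, so it matters whether an algorithm receives the representation.

\paragraph{Maximum cliques and the number of bends.}
With one bend, there are only polynomially many maximal cliques~\cite{GLS}, and a largest one can be found without the representation~\cite{EGM}. With three bends the problem is NP-hard. This was stated in~\cite{PR}, and Sun, Xu and Yang~\cite{SXY} recently gave a direct proof. With two bends, the number of maximal cliques can be exponential. Bousquet and Heinrich~\cite{BH} nevertheless obtained a polynomial time algorithm, given the representation. Their proof, the only one we know of, develops a calculus of typed intervals, classifies the cliques whose paths all have a vertical middle segment, and then separates these paths from the others.

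We reprove their theorem (Theorem~\ref{th:main}) without any of these three steps. The exponential example of~\cite{BH} is drawn between two fixed rows, and we show that pairs of parallel lines are the only obstacle. Once the paths using a given pair of parallel lines are declared pairwise adjacent, every maximal clique is the common neighborhood of a bounded number of vertices. This follows from a single lemma (Lemma~\ref{lem:pairs}), which treats all shapes of paths at once. The price is a much larger exponent in the bound on the running time: we bound the number of subproblems by $O(n^{4096})$, against $O(n^{15})$ in~\cite{BH}.

Several ingredients are borrowed. The counting in Lemma~\ref{lem:pairs} is the set-pair method of Bollob\'as~\cite{Bol}, in the form with independent random choices associated with Tuza~\cite{Tuza}. The step from Lemma~\ref{lem:pairs} to Lemma~\ref{lem:witness} is the standard link between co-matchings and the Helly property, see~\cite{FPST}; Balas and Yu~\cite{BY} gave a related bound on the number of maximal cliques. As in~\cite{BH}, paths sharing two parallel lines are handled as a $2$-track interval graph, using the piercing theorem of Gy\'arf\'as and Lehel~\cite{GL} and the algorithm that K\"onig~\cite{Koenig} derived from it (see also~\cite{FGO}). We include proofs of all that we use, except for the classical algorithm for stable sets in bipartite graphs.

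\paragraph{Maximum cliques without the representation.}
In Section~\ref{sec:robust} we deduce from the same lemmas that the representation is not needed. To our knowledge this is new. The method extends the edge elimination orderings that Raghavan and Spinrad~\cite{RS} used for unit disk graphs. The proof of Theorem~\ref{th:main} does not depend on that section.

\section{Preliminaries}

A \emph{line} is a row or a column of the grid. Rows are ordered from left to right and columns from bottom to top. Let $G$ be a $B_2$-EPG graph on $n$ vertices, and let $P_u$ be the path of the vertex $u$, given by its ends and bends. We assume that every path has an edge, since an isolated vertex can be represented by an unused grid edge. We say that $u$ \emph{uses} a line if $P_u$ has an edge on it.

The path $P_u$ consists of at most three straight segments. Consecutive segments are perpendicular, and if there are three, the first and the last lie on distinct parallel lines. Hence:
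\begin{itemize}
\item[(P1)] $u$ uses at most three lines, and its edges on each of them form one segment;
\item[(P2)] if $u$ uses a row and a column, their crossing point is an end of both corresponding segments;
\item[(P3)] $u$ uses at most one pair of distinct parallel lines.
\end{itemize}
When the pair in (P3) exists, that is, when $P_u$ has two bends, we call it the \emph{frame} of $u$.

A graph is a \emph{$2$-track interval graph} if each vertex $v$ can be given two closed real intervals $I(v)$ and $J(v)$ so that distinct vertices $u,v$ are adjacent exactly when $I(u)\cap I(v)\neq\emptyset$ or $J(u)\cap J(v)\neq\emptyset$. A graph is \emph{co-bipartite} if its vertex set is the union of two cliques. A maximum clique of such a graph is a maximum stable set of its bipartite complement, so it can be computed in polynomial time by bipartite matching.

\section{Blocks and the completed graph}
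\label{sec:completed}

We partition $V(G)$ into \emph{blocks}. All the vertices with a given frame form one block, and each vertex without a frame is a block by itself. The \emph{completed graph} $G^+$ is obtained from $G$ by turning every block into a clique. Let $N^+(u)$ be the closed neighborhood of $u$ in $G^+$. Thus, even when $u=v$,
\[
v\in N^+(u) \iff \text{$P_u$ and $P_v$ share a grid edge, or $u$ and $v$ have the same frame.}
\]
For $X\subseteq V(G)$ we write $N^+(X)=\bigcap_{u\in X}N^+(u)$, with $N^+(\emptyset)=V(G)$. We fix the constant $c=4^6$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:pairs}
Let $u_1,\dots,u_m$ and $v_1,\dots,v_m$ be vertices such that $v_j\in N^+(u_i)$ if and only if $i\neq j$. Then $m\le c$.
\end{lemma}

\begin{proof}
For each $i$, the paths of $u_i$ and $v_i$ share no edge. So by (P1), on a line used by both, the edges of one all come before the edges of the other. Define a labeling $\lambda_i$ of the at most six lines used by $u_i$ or $v_i$ as follows:
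\[
\lambda_i(\ell)=
\begin{cases}
1 & \text{if $u_i$ uses $\ell$ and $v_i$ does not,}\\
2 & \text{if $v_i$ uses $\ell$ and $u_i$ does not,}\\
3 & \text{if both use $\ell$, and $u_i$ comes before $v_i$ on $\ell$,}\\
4 & \text{if both use $\ell$, and $v_i$ comes before $u_i$ on $\ell$.}
\end{cases}
\]
We claim that for $i\neq j$, the labelings $\lambda_i$ and $\lambda_j$ differ on some line where both are defined.

Suppose not. If a line $\ell$ is used by both $u_i$ and $v_j$, then $\lambda_i(\ell)\neq 2$ and $\lambda_j(\ell)\neq 1$. Its common label is therefore $3$ or $4$, and all four of $u_i,v_i,u_j,v_j$ use $\ell$. In particular $u_i$ and $v_j$ do not have the same frame, since $v_i$ would then have this frame too. As $v_j\in N^+(u_i)$, the paths of $u_i$ and $v_j$ share an edge $e$, and $e$ lies on a line $\ell$ used by all four vertices. Symmetrically, the paths of $u_j$ and $v_i$ share an edge $e'$, on a line $\ell'$ used by all four vertices. Up to exchanging the $u$'s with the $v$'s, the label of $\ell$ is $3$. That is, on $\ell$, the vertex $u_i$ comes before $v_i$, and $u_j$ comes before $v_j$.
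\begin{itemize}
\item If $\ell=\ell'$, the pair $(u_i,v_i)$ shows that $e$ comes before $e'$, while the pair $(u_j,v_j)$ shows that $e'$ comes before $e$.
\item If $\ell$ and $\ell'$ are distinct and parallel, then $u_i$ and $v_i$ have the same frame, although $v_i\notin N^+(u_i)$.
\item If $\ell$ and $\ell'$ cross at a point $o$, then by (P2) all four segments on $\ell$ have $o$ as an end. So the segments of $u_i$ and $u_j$ lie before $o$, and those of $v_i$ and $v_j$ lie after $o$. But $e$ belongs to the segments of both $u_i$ and $v_j$.
\end{itemize}
Each case is contradictory, which proves the claim.

Now give every line used in the representation a label in $\{1,2,3,4\}$, uniformly and independently at random. For each $i$, the random labeling extends $\lambda_i$ with probability at least $4^{-6}$. By the claim, these $m$ events are pairwise disjoint. Hence $m\cdot 4^{-6}\le 1$.
\end{proof}

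\begin{lemma}\label{lem:witness}
Every set $X\subseteq V(G)$ has a subset $S$ of size at most $c$ with $N^+(S)=N^+(X)$.
\end{lemma}

\begin{proof}
Let $S=\{u_1,\dots,u_m\}$ be an inclusion-wise minimal subset of $X$ with $N^+(S)=N^+(X)$. By minimality, for each $j$ there is a vertex $v_j\in N^+(S\setminus\{u_j\})\setminus N^+(S)$. Then $v_j\in N^+(u_i)$ if and only if $i\neq j$, and Lemma~\ref{lem:pairs} gives $m\le c$.
\end{proof}

\section{Finding a maximum clique}

\subsection{Graphs with one block}

This subsection recalls known facts. The first is the observation made in~\cite[Lemma~3]{BH}.

\begin{lemma}\label{lem:track}
Every block induces a $2$-track interval graph in $G$, whose intervals can be read off the paths.
\end{lemma}

\begin{proof}
A block with one vertex is trivial, so consider a block whose frame consists, say, of two rows $a$ and $b$. Let $I(v)$ and $J(v)$ be the segments of $P_v$ on $a$ and on $b$, each shortened by $1/3$ at the end that is not a bend. Then $I(u)$ meets $I(v)$ exactly when the two paths share an edge of $a$ or bend at the same point of $a$. The second condition says that they use the same column, which for paths with this frame is equivalent to sharing a vertical edge. The same holds for $J$ and $b$. So $u$ and $v$ are adjacent exactly when $I(u)$ meets $I(v)$ or $J(u)$ meets $J(v)$.
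\end{proof}

Let $X$ be a clique of a $2$-track interval graph. With the convention $\min\emptyset=+\infty$, put
\begin{align*}
p(X)&=\min\{\max(I(u)\cup I(w)) : u,w\in X,\ J(u)\cap J(w)=\emptyset\},\\
q(X)&=\min\{\max J(v) : v\in X,\ p(X)\notin I(v)\}.
\end{align*}

\begin{lemma}[Gy\'arf\'as and Lehel~\cite{GL}]\label{lem:pierce}
Every $v\in X$ satisfies $p(X)\in I(v)$ or $q(X)\in J(v)$.
\end{lemma}

\begin{proof}
Write $p=p(X)$, and let $x,y\in X$ be such that neither $I(x)$ nor $I(y)$ contains $p$. We show that $J(x)$ meets $J(y)$. If $I(x)$ and $I(y)$ both lie to the left of $p$, this follows from the definition of $p$. If they lie on opposite sides of $p$, it holds because $X$ is a clique. If both lie to the right, then $p$ is finite; let $u,w$ be a pair attaining it. The interval $I(x)$ misses $I(u)$ and $I(w)$, so $J(x)$ meets both $J(u)$ and $J(w)$, and thus contains the gap between them. So does $J(y)$.

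The intervals $J(v)$ with $v\in X$ and $p\notin I(v)$ therefore intersect pairwise. Hence they all contain the smallest of their right ends, which is $q(X)$.
\end{proof}

\begin{corollary}[K\"onig~\cite{Koenig}]\label{cor:track}
A maximum clique of a $2$-track interval graph can be computed in polynomial time from its intervals.
\end{corollary}

\begin{proof}
Try all pairs $(p,q)$ in which each entry is $+\infty$ or the right end of an interval. For each of these $O(n^2)$ pairs, the set $\{v : p\in I(v)\text{ or }q\in J(v)\}$ induces a co-bipartite graph, in which we compute a maximum clique. By Lemma~\ref{lem:pierce}, every clique lies in one of these sets.
\end{proof}

\subsection{Graphs with several blocks}

\begin{theorem}[Bousquet and Heinrich~\cite{BH}]\label{th:main}
A maximum clique of a $B_2$-EPG graph $G$ can be computed in polynomial time from a representation of $G$.
\end{theorem}

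\begin{proof}
Let $K$ be a clique of $G^+$. Two vertices of $K$ in different blocks are adjacent in $G$, because we only added edges inside blocks. So we obtain a maximum clique of $G[K]$ by taking the union, over all blocks $B$, of a maximum clique of $G[K\cap B]$. By Lemma~\ref{lem:track} and Corollary~\ref{cor:track}, this takes polynomial time.

The algorithm builds $G^+$ and goes through the $O(n^c)$ sets $S$ of at most $c$ vertices. Whenever $K=N^+(S)$ is a clique of $G^+$, it computes a maximum clique of $G[K]$ as above. It returns the largest clique found.

A maximum clique of $G$ is contained in some maximal clique $K$ of $G^+$. By maximality $K=N^+(K)$, so by Lemma~\ref{lem:witness} we have $K=N^+(S)$ for one of the sets $S$ that we try. The returned clique is therefore maximum.
\end{proof}

The constant $c$ is only needed in the analysis. One may instead list the maximal cliques of $G^+$ directly, in polynomial time per clique~\cite{TIAS}.

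\section{Removing the representation}
\label{sec:robust}

A \emph{solver} is a polynomial time algorithm which, on an arbitrary graph, either returns a maximum clique or gives up. It \emph{handles} the graphs on which it does not give up. There is a solver that handles all co-bipartite graphs, since they are easy to recognize. The following lemma builds stronger solvers from weaker ones. Its algorithm generalizes that of~\cite{RS}, and its first condition is modeled on the LP-type problems of Sharir and Welzl~\cite{SW}. The function $f$ is never computed, and the empty set counts as a clique.

\begin{lemma}\label{lem:boost}
For every solver $A$ and every integer $k\ge2$, there is a solver $A'$ that handles each graph $H$ admitting a function $f$, from the cliques of $H$ to a totally ordered set, such that:
\begin{itemize}
\item[(i)] every clique $X$ has a subset $Y$ with $|Y|\le k$ and $f(Y)=f(X)$;
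\item[(ii)] for every clique $S$, the solver $A$ handles all induced subgraphs of $H[D(S)]$, where
\[
D(S)=\{v : S\cup\{v\}\text{ is a clique and } f(S\cup\{v\})\ge f(S)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The solver $A'$ maintains a family $\mathcal F$, which initially consists of all cliques of size at most $k$. For $S\in\mathcal F$, let $L(S)$ be the set of vertices $v$ such that every subset of $S\cup\{v\}$ of size at most $k$ is in the current family $\mathcal F$. As long as $A$ handles $H[L(S)]$ for some $S\in\mathcal F$, we record the clique returned by $A$ and delete this $S$ from $\mathcal F$. If $\mathcal F$ becomes empty, we return the largest recorded clique, and otherwise we give up. This takes polynomial time.

Suppose that $\mathcal F$ becomes empty. Let $X$ be a maximum clique, and let $S$ be the first subset of $X$ to be deleted. Just before this deletion we had $X\subseteq L(S)$, so a clique of size $|X|$ was recorded. Thus $A'$ is a solver.

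Suppose now that $f$ exists and that $\mathcal F$ is not empty. Choose $S\in\mathcal F$ with $f(S)$ minimum, and let $v\in L(S)$. Since $k\ge2$, the set $S\cup\{v\}$ is a clique. By (i), $f(S\cup\{v\})=f(Y)$ for some $Y\in\mathcal F$, and $f(Y)\ge f(S)$. Hence $L(S)\subseteq D(S)$, and $A$ handles $H[L(S)]$ by (ii). So $A'$ does not give up.
\end{proof}

\begin{theorem}\label{th:robust}
A maximum clique of a $B_2$-EPG graph can be computed in polynomial time from the graph alone.
\end{theorem}

\begin{proof}
We first obtain a solver for $2$-track interval graphs. Apply Lemma~\ref{lem:boost} to the co-bipartite solver, with $k=3$ and $f(X)=(p(X),q(X))$ ordered lexicographically. For (i), let $Y$ consist of a pair attaining $p(X)$ and a vertex attaining $q(X)$, when these exist. For (ii), let $v\in D(S)$. Adding a vertex cannot increase $p$, and if $p$ is unchanged it cannot increase $q$. So $f(S\cup\{v\})=f(S)$, and Lemma~\ref{lem:pierce} applied to $S\cup\{v\}$ gives $p(S)\in I(v)$ or $q(S)\in J(v)$. Thus $D(S)$ induces a co-bipartite graph, as required.

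Let $A$ be the solver that splits its input into the connected components of the complement, and runs the solver just obtained on the subgraph induced by each component. It returns the union of the answers, and gives up if one of the calls does. For a $B_2$-EPG graph $G$ with any fixed representation, $A$ handles $G[K]$ whenever $K$ is a clique of $G^+$. Indeed, each component then lies in one block, and Lemma~\ref{lem:track} applies.

Finally, apply Lemma~\ref{lem:boost} to $A$, with $k=c$ and $f(X)=|N^+(X)|$. Condition (i) follows from Lemma~\ref{lem:witness}. For (ii), let $v\in D(S)$. The set $N^+(S)\cap N^+(v)$ is at least as large as $N^+(S)$, so $N^+(S)\subseteq N^+(v)$. Since $D(S)\subseteq N^+(S)$, it follows that $D(S)$ is a clique of $G^+$, and so are its subsets. The resulting solver handles every $B_2$-EPG graph.
\end{proof}

\end{document}
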